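# Strongly anisotropic diffusion without an invariant metric: exact criteria and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=\operatorname{div}((D+\varepsilon^{-1}b\otimes b)\nabla u)$ as $\varepsilon\to0$, with $\operatorname{div}b=0$. Bostan proved that the limit solves an unconstrained diffusion equation when the flow of $b$ preserves a metric. We remove this hypothesis, and give a necessary and sufficient condition for the limit to solve a uniformly parabolic equation. We then show that convergence holds in operator norm at the optimal rate $\varepsilon$ exactly when all field lines are closed with bounded period. For generic Hamiltonian fields on the two-dimensional torus both properties fail. There the error has exact order $\sqrt{\varepsilon\log(1/\varepsilon)}$, and we compute its leading term.

## 1. Setting and known results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $M=\mathbb T^k\times\mathbb R^{m-k}$, with $0\le k\le m$. Let $b$ be a locally Lipschitz, divergence-free field with at most linear growth, and let $Y_s$ be its flow. For $0<\varepsilon\le1/2$ consider
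$$\partial_tu^\varepsilon=\operatorname{div}\big((D+\varepsilon^{-1}b\otimes b)\nabla u^\varepsilon\big),\qquad u^\varepsilon(0)=f\in L^2(M).\tag{1.1}$$
The matrix field $D$ is symmetric and measurable. We assume, for $\sigma=0$ or $\sigma=1$, that
$$A:=D+\sigma\,b\otimes b\quad\text{satisfies}\quad dI\le A\le\Lambda I,\qquad d>0.$$
The main theorem of [2] falls under $k=0$, $\sigma=1$. The choice $\sigma=0$ admits unbounded fields such as $b=y^\perp$.

We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $L^2$. Let $B=b\cdot\nabla$ be the generator of $\varphi\mapsto\varphi\circ Y_s$. Let $P$ be the orthogonal projection onto $\ker B$, which is the average along the flow. Put
$$W=H^1\cap\operatorname{dom}B,\qquad V=H^1\cap\ker B,\qquad \lambda=\varepsilon^{-1}-\sigma,$$
$$a(u,v)=\int A\nabla u\cdot\nabla v,\qquad a_\varepsilon(u,v)=a(u,v)+\lambda(Bu,Bv).$$
Let $L_\varepsilon$ be the self-adjoint operator of the form $a_\varepsilon$ on $W$. Let $L_0$ be the operator of $a|_V$ in the $L^2$-closure of $V$, and let $P_0\le P$ be the projection onto that closure. Set
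$$S_\varepsilon(t)=e^{-tL_\varepsilon},\quad R_\varepsilon(\mu)=(\mu+L_\varepsilon)^{-1},\quad S_0(t)=e^{-tL_0}P_0,\quad R_0(\mu)=(\mu+L_0)^{-1}P_0.$$
Thus $u^\varepsilon(t)=S_\varepsilon(t)f$. We omit $\mu$ when $\mu=1$.

**The abstract limit.** The Kato–Simon theorem [9, 10] says that the resolvents of an increasing family of closed nonnegative forms converge strongly to the resolvent of the limit form, extended by zero on the orthogonal complement of its domain. Hence
$$S_\varepsilon(t)f\to S_0(t)f\quad\text{in }L^2,\qquad t>0.\tag{1.2}$$
By duality, if $f_\varepsilon$ is bounded and $Pf_\varepsilon\rightharpoonup f$, then $S_\varepsilon(t)f_\varepsilon\rightharpoonup S_0(t)f$. The gradients converge weakly in $L^2(\mathbb R_+\times M)$ by the energy estimate. Operator-theoretic criteria for rates in such limits are given in [3].

The problem defining $S_0$ has constrained test functions. The questions here are whether the constraint can be removed, and which geometry of $b$ gives which rate.

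**Bostan's theorem** [2, Theorem 2.2 of the arXiv version]. Let $M=\mathbb R^m$, with $b$ and $D\ge0$ bounded. Suppose there is a positive definite matrix field $G$ with
$$G\circ Y_s=\partial Y_s\,G\,\partial Y_s^{T},\qquad G,\ G^{-1}\in L^2_{\rm loc},\qquad G^{-1/2}DG^{-1/2}\in L^2.\tag{M}$$
Then the weak limit of $u^\varepsilon$ solves $\partial_tu=\operatorname{div}(\langle D\rangle\nabla u)$, without constraint, for an averaged matrix field $\langle D\rangle\in L^1_{\rm loc}$. That paper also derives a second order model from the ansatz $u^\varepsilon=u+\varepsilon u^1+\cdots$. For this it assumes a frame of vector fields commuting with $b$, and the Poincaré inequality
$$\|\varphi-P\varphi\|\le C_P\|B\varphi\|,\qquad\varphi\in\operatorname{dom}B.\tag{P}$$

**Other results.**

- Blanc and Bostan [1], in the same averaging framework, prove strong convergence to a two-scale profile, with a rate under smoothness hypotheses.
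- Degond et al. [4] treat the elliptic problem, taking as a hypothesis that averaging preserves the energy space.
- Drivas, Ginsberg and Grayer [5] treat the steady problem for nonvanishing fields fibered by tori. They obtain error bounds $O(\varepsilon)$ in two dimensions, and $O(\varepsilon^{1/3})$ for sheared fields in three. Separatrices are excluded.
- Boundary layers at separatrices are studied formally in plasma physics, for example in [6].

Hypothesis (M) excludes shear. It gives $|\partial Y_n(y)|^2\le|G(Y_ny)|\,|G(y)^{-1}|$. By Poincaré recurrence, $\liminf_n|\partial Y_n|<\infty$ a.e. on every invariant set of finite measure. So (M) already fails for $b=\omega(|y|^2)y^\perp$ when $\omega$ is smooth and nonconstant.

## 2. New results

**Theorem 1 (the unconstrained limit equation).**

(a) *The following are equivalent.*

1. *There is a bounded, uniformly elliptic, symmetric measurable field $\tilde A$ such that, for every $f\in L^2$ and $t>0$, $u^\varepsilon(t)$ converges in $L^2$ to the solution of*
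$$\partial_tu=\operatorname{div}(\tilde A\nabla u),\qquad u(0)=Pf.\tag{2.1}$$
2. *$P$ maps $H^1$ into $H^1$, and for some constant $K$,*
$$|\nabla P\varphi|\le K\,P|\nabla\varphi|\quad\text{a.e.},\qquad\varphi\in H^1.\tag{G}$$

(b) *Let $\mathcal T$ be the space of compactly supported $\varphi\in H^1$ with $P\varphi\in H^1$. Suppose that $C_c^\infty\subset\mathcal T$ and that, for some positive $w\in L^2_{\rm loc}$,*
$$(P|\nabla P\varphi|^2)^{1/2}\le P(w|\nabla\varphi|)\quad\text{a.e.},\qquad\varphi\in\mathcal T.\tag{Gw}$$
*Then there is a symmetric field $\tilde A\ge0$ in $L^1_{\rm loc}$ such that, for every $f$, the limit (1.2) solves (2.1) in distributions.*

(c) *Hypothesis* (M) *implies the hypotheses of* (b).

Parts (b) and (c) cover every case of Bostan's theorem. The matrix in (2.1) is not unique, and ours need not equal his. In the uniformly elliptic class, part (a) gives the weakest possible hypothesis, and that hypothesis does not involve $D$. For example, (G) holds with $K=1$ for $b=\omega(|y|^2)y^\perp$ with $\omega$ smooth, positive and bounded, because $P$ is then the average over rotations.

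**Theorem 2 (the optimal rate).** *Let $b\not\equiv0$ be $C^2$ with bounded first and second derivatives, and let $A$ be Lipschitz. The following are equivalent.*

1. *$\|R_\varepsilon-R_0\|\le C\varepsilon$ for all $\varepsilon$.*
2. *$\|S_\varepsilon(t)-S_0(t)\|\le C\varepsilon(1+1/t)$ for all $\varepsilon$ and all $t>0$.*
3. *Inequality* (P) *holds.*
4. *There is $T_*<\infty$ such that every orbit of $b$ is a point or is periodic with minimal period at most $T_*$.*

*In that case* (G) *holds, and (2.1) holds with the explicit Lipschitz matrix (5.3). In all cases $\liminf_{\varepsilon\to0}\varepsilon^{-1}\|R_\varepsilon-R_0\|>0$.*

The estimate in 2 covers all $L^2$ data, prepared or not, and is uniform as $t\to\infty$. Zeros of $b$ are allowed. No invariant metric or commuting frame is assumed.

For the last theorem let $M=\mathbb T^2$ and $b=\nabla^\perp H$, where $H$ is a smooth Morse function with distinct critical values. Such functions are open and dense in $C^\infty(\mathbb T^2)$, and each has at least two saddles.

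The component of the level set through a saddle $p$ is a figure eight with loops $\gamma_1,\gamma_2$. With $ds=d\ell/|\nabla H|$ the time element of the flow, put
$$\alpha_i=\int_{\gamma_i}A\nabla H\cdot\nabla H\,ds,\qquad\alpha_p=\frac{\alpha_1\alpha_2}{\alpha_1+\alpha_2},\qquad\nu_p=|\det\partial^2H(p)|^{1/2}.$$
Three families of closed orbits, numbered $1,2,0$, converge to $\gamma_1$, $\gamma_2$ and $\gamma_1\cup\gamma_2$ respectively. On family $i$ we can write $R_0f=F_i(H)$. Define
$$j_p(f)=F_1'(H(p))-F_2'(H(p)).$$
We will see that these one-sided derivatives exist and that $j_p$ is bounded on $L^2$.

**Theorem 3 (separatrices).** *In this setting let $A$ be Lipschitz, and put $\delta_\varepsilon=\sqrt{\varepsilon\log(1/\varepsilon)}$. Then, in operator norm,*
$$\frac{R_\varepsilon-R_0}{\delta_\varepsilon}\longrightarrow Q,\qquad(Qf,f)=\sum_{p\ \rm saddle}\frac{\alpha_p^{3/2}}{2\sqrt{\nu_p}}\;j_p(f)^2.$$
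*The rank of $Q$ is the number of saddles. For each $t>0$, $(S_\varepsilon(t)-S_0(t))/\delta_\varepsilon$ converges in operator norm, and the limit is nonzero on some smooth $f\in\ker B$. Moreover,* (G) *fails.*

So for generic Hamiltonian fields on $\mathbb T^2$ the ansatz $u^\varepsilon=u+\varepsilon u^1+\cdots$ is false, even for smooth, well-prepared data. Theorem 3 gives the term that replaces $\varepsilon u^1$. Section 7 gives a three-dimensional field for which (G) holds and the exact rate is $\sqrt\varepsilon$.

## 3. Preliminaries

**The projection $P$.** Let $M_0$ be the essential union of the invariant sets of finite measure. On $M_0$, $P$ is the conditional expectation with respect to the invariant sets. Outside $M_0$ it is zero.

Thus $P$ is positive, symmetric, and contractive on every $L^p$. It is defined on every $g$ with $P|g|<\infty$ a.e., and it commutes with multiplication by invariant functions. For $g\in L^1$ we have $\int Pg=\int_{M_0}g$. Elements of $V$ and their gradients vanish a.e. outside $M_0$. By the mean ergodic theorem, time averages converge strongly to $P$ in $L^p$ for $1<p<\infty$.

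Compactly supported Lipschitz functions form a dense flow-invariant subspace of $\operatorname{dom}B$. Hence they, and therefore $W$, form a core for $B$.

**An error identity.** Let $v=R_0(\mu)f$, and define
$$\ell_f(\varphi)=(f-\mu v,\varphi)-a(v,\varphi),\qquad\mathcal E_\varepsilon(\varphi)=a_\varepsilon(\varphi,\varphi)+\mu\|\varphi\|^2.$$
Then $\ell_f$ vanishes on $V$, and
$$\big(f,(R_\varepsilon(\mu)-R_0(\mu))f\big)=\sup_{0\ne\varphi\in W}\frac{\ell_f(\varphi)^2}{\mathcal E_\varepsilon(\varphi)}.\tag{3.1}$$
Indeed, $e=R_\varepsilon(\mu)f-v$ satisfies $\mathcal E_\varepsilon(e,\varphi)=\ell_f(\varphi)$, so the right side equals $\mathcal E_\varepsilon(e)$. Also $(f,e)=\mathcal E_\varepsilon(e+v,e)=\mathcal E_\varepsilon(e)$, because $\ell_f(v)=0$.

**From resolvents to semigroups.** The function $g_t(x)=e^{t(1-1/x)}$ on $(0,1]$, with $g_t(0)=0$, extends to an element of $C_c^\infty(\mathbb R)$. For $\varepsilon\ge0$,
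$$S_\varepsilon(t)=g_{\mu t}(\mu R_\varepsilon(\mu)).\tag{3.2}$$
For $g\in C_c^\infty(\mathbb R)$ write $g(X)=\int\hat g(s)e^{isX}ds$. Duhamel's formula shows that $X\mapsto g(X)$ is Lipschitz and Fréchet differentiable on bounded self-adjoint operators, in operator norm. Its derivative is
$$dg(X)[Q]=i\int\hat g(s)\int_0^se^{i(s-r)X}Qe^{irX}\,dr\,ds.$$
In particular,
$$X\varphi=x\varphi\quad\Longrightarrow\quad(dg(X)[Q]\varphi,\varphi)=g'(x)(Q\varphi,\varphi).\tag{3.3}$$

## 4. Proof of Theorem 1

### 4.1. Part (b)

**Step 1: an orthonormal system.** Consider vector fields $\xi$ that vanish outside $M_0$ and satisfy $P|\xi|^2<\infty$ a.e. For two such fields put $\langle\xi,\eta\rangle=P(A\xi\cdot\eta)$. This pairing takes values in the invariant functions, is bilinear over them, and satisfies the Cauchy–Schwarz inequality pointwise.

Choose a sequence $(v_n)$ dense in $V$ for the $H^1$ norm. Define recursively
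$$\eta_n=\nabla v_n-\sum_{j<n}\langle\nabla v_n,\omega_j\rangle\omega_j,\qquad E_n=\{\langle\eta_n,\eta_n\rangle>0\},\qquad\omega_n=1_{E_n}\frac{\eta_n}{\langle\eta_n,\eta_n\rangle^{1/2}}.$$
The sets $E_n\subset M_0$ are invariant, and $\eta_n=0$ a.e. outside $E_n$. Each $\omega_n$ is a combination of $\nabla v_1,\dots,\nabla v_n$ with invariant coefficients, and
$$\langle\omega_i,\omega_j\rangle=\delta_{ij}1_{E_j},\qquad\nabla v_n=\sum_j\langle\omega_j,\nabla v_n\rangle\omega_j.\tag{4.1}$$
Only terms with $j\le n$ contribute to this sum.

**Step 2: dual fields.** Fix $j$. By (Gw),
$$|\langle\omega_j,\nabla P\varphi\rangle|\le\sqrt\Lambda\,P(w|\nabla\varphi|),\qquad\varphi\in\mathcal T.$$
Consider finite sums $\xi=\sum_i1_{I_i}\nabla\varphi_i$, where the $I_i\subset M_0$ are disjoint invariant sets and $\varphi_i\in\mathcal T$. Passing to common refinements shows that they form a linear subspace of $L^1(M,w\,dy;\mathbb R^m)$. We have
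$$\Big|\sum_i\int_{I_i}\langle\omega_j,\nabla P\varphi_i\rangle\Big|\le\sqrt\Lambda\int w|\xi|.$$
So the sum on the left is a well-defined bounded linear functional of $\xi$. By the Hahn–Banach theorem it equals $\int X_j\cdot\xi$ for a field $X_j$ with $|X_j|\le\sqrt\Lambda\,w$. Since the invariant sets are arbitrary,
$$P(X_j\cdot\nabla\varphi)=\langle\omega_j,\nabla P\varphi\rangle,\qquad\varphi\in\mathcal T.\tag{4.2}$$
The right side vanishes outside $E_j$, so we may replace $X_j$ by $1_{E_j}X_j$.

**Step 3: the duality holds pointwise.** Let $v\in V$ be bounded and let $\varphi\in C_c^\infty$. Then $P(v\varphi)=vP\varphi$ is a product of bounded $H^1$ functions, so $v\varphi\in\mathcal T$. Apply (4.2) to $v\varphi$ and subtract $v$ times (4.2) for $\varphi$. This gives
$$P(\varphi\,X_j\cdot\nabla v)=\langle\omega_j,\nabla v\rangle P\varphi.$$
Integrating, and using that $\varphi$ is arbitrary, we obtain
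$$X_j\cdot\nabla v=\langle\omega_j,\nabla v\rangle\quad\text{a.e.}\tag{4.3}$$
Truncation extends (4.3) to all $v\in V$.

Taking combinations with invariant coefficients gives $X_j\cdot\omega_i=\delta_{ij}1_{E_j}$. Hence, for a.e. $y$, the vectors $\omega_j(y)$ with $y\in E_j$ are linearly independent. So a.e. point lies in at most $m$ of the sets $E_j$. Therefore $M$ splits into countably many invariant sets, on each of which all sums over $j$ reduce to a fixed set of at most $m$ indices.

By (4.1), (4.3) and a.e. convergence along subsequences of $(\nabla v_n)$,
$$\nabla v=\sum_j(X_j\cdot\nabla v)\,\omega_j,\qquad v\in V.\tag{4.4}$$

**Step 4: the matrix.** Put $\tilde A_0=\sum_jX_j\otimes X_j$. Then $0\le\tilde A_0\le m\Lambda w^2I$.

For $v\in V$, the functions $c_j=X_j\cdot\nabla v$ are invariant by (4.3), and $\sum c_j^2=\langle\nabla v,\nabla v\rangle\in L^1$. So $\tilde A_0\nabla v=\sum c_jX_j$ is locally integrable. By (4.2) and (4.4),
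$$P(\tilde A_0\nabla v\cdot\nabla\varphi)=\sum_jc_j\langle\omega_j,\nabla P\varphi\rangle=\langle\nabla v,\nabla P\varphi\rangle.$$
Integration gives
$$\int\tilde A_0\nabla v\cdot\nabla\varphi=a(v,P\varphi),\qquad v\in V,\ \varphi\in C_c^\infty.\tag{4.5}$$

Since $PC_c^\infty\subset V$, we have $P_0=P$. So $u(t)=S_0(t)f$ tends to $Pf$ as $t\to0$. For $t>0$ and $\varphi\in C_c^\infty$,
$$(\partial_tu,\varphi)=(\partial_tu,P\varphi)=-a(u,P\varphi)=-\int\tilde A_0\nabla u\cdot\nabla\varphi.$$
This proves (b).

### 4.2. Part (a): sufficiency

Condition (G) implies (Gw) with $w=K$, so the fields $X_j$ are uniformly bounded. It also gives $|\nabla v|^2\le K^2d^{-1}\langle\nabla v,\nabla v\rangle$ for $v\in V$. Apply this to all rational combinations of the $v_n$. By continuity, outside a single null set,
$$\Big|\sum c_n\nabla v_n(y)\Big|^2\le K^2d^{-1}\sum c_nc_l\langle\nabla v_n,\nabla v_l\rangle(y)$$
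for all finite real sequences $(c_n)$. Choosing the coefficients of $\omega_j$ at $y$ gives $|\omega_j|^2\le K^2/d$.

Define the symmetric field $\tilde A$ by
$$\tilde A\xi\cdot\xi=\sum_j(X_j\cdot\xi)^2+\Big|\xi-\sum_j(X_j\cdot\xi)\omega_j\Big|^2.$$
It is bounded, and $|\xi|^2\le(1+mK^2/d)\,\tilde A\xi\cdot\xi$. By (4.4), $\tilde A\nabla v=\tilde A_0\nabla v$ for $v\in V$.

Let $\tilde a$ and $\tilde L$ be the form on $H^1$ and the operator associated with $\tilde A$. By (G), $P$ is bounded on $H^1$, so (4.5) extends to
$$\tilde a(v,\varphi)=a(v,P\varphi),\qquad v\in V,\ \varphi\in H^1.\tag{4.6}$$
For $v=R_0(\mu)f$ this gives $\tilde a(v,\varphi)+\mu(v,\varphi)=(Pf,\varphi)$. By uniqueness of Laplace transforms,
$$R_0(\mu)=(\mu+\tilde L)^{-1}P,\qquad S_0(t)=e^{-t\tilde L}P.\tag{4.7}$$
Together with (1.2), this proves statement 1.

### 4.3. Part (a): necessity

Assume statement 1. Then $e^{-t\tilde L}P=S_0(t)$ is self-adjoint, so $P$ commutes with $\tilde L$. Hence $P$ is bounded on the form domain $H^1$, and $\tilde a(v,\varphi)=\tilde a(v,P\varphi)$ for $v\in V$ and $\varphi\in H^1$.

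Write $\Gamma(\varphi,\psi)=\tilde A\nabla\varphi\cdot\nabla\psi$. For bounded $v,g\in V$ and bounded $\varphi\in H^1$, the product rule gives the usual carré du champ identities
$$2\int\varphi\,\Gamma(v,v)=2\tilde a(v,v\varphi)-\tilde a(v^2,\varphi),$$
$$2\int g\,\Gamma(v,\varphi)=\tilde a(gv,\varphi)+\tilde a(v,g\varphi)-\tilde a(g,v\varphi).$$
In each term on the right the first argument lies in $V$. So neither right side changes when $\varphi$ is replaced by $P\varphi$.

The first identity then gives $\Gamma(v,v)=P\Gamma(v,v)$. The second, with $g$ ranging over $PC_c^\infty$, gives $P\Gamma(v,\varphi)=P\Gamma(v,P\varphi)$. Take $v=P\varphi$. Since $\Gamma(v,v)$ is invariant,
$$\Gamma(v,v)=P\Gamma(v,\varphi)\le\Gamma(v,v)^{1/2}\,P\big(\Gamma(\varphi,\varphi)^{1/2}\big).$$
Uniform ellipticity yields (G) for bounded $\varphi$, and density yields it for all $\varphi\in H^1$.

### 4.4. Part (c)

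Let $\kappa=|G^{-1/2}DG^{-1/2}|\in L^2$. Let $\varphi\in H^1$ have compact support, and put $h=|G^{1/2}\nabla\varphi|$. Since $G^{1/2}\in L^4_{\rm loc}$, we have $h\in L^{4/3}$.

By (M), $|G^{1/2}\nabla(\varphi\circ Y_s)|=h\circ Y_s$. The time averages over $[0,T]$ therefore satisfy $|G^{1/2}\nabla\varphi_T|\le h_T$, and $h_T\to Ph$ in $L^{4/3}$. A subsequence of $G^{1/2}\nabla\varphi_T$ converges weakly in $L^{4/3}$ to a field $Z$ with $|Z|\le Ph$. Since $G^{-1/2}\in L^4_{\rm loc}$, we get $\nabla P\varphi=G^{-1/2}Z$ in distributions. Using $b\cdot\nabla P\varphi=0$,
$$d|\nabla P\varphi|^2\le D\nabla P\varphi\cdot\nabla P\varphi\le\kappa\,(Ph)^2.$$

If $\varphi\in C_c^\infty$, then $h\in L^4$. The right side is then integrable, so $\varphi\in\mathcal T$. Applying $P$ to the inequality gives (Gw) with $w^2=d^{-1}(1+P\kappa)|G|\in L^1_{\rm loc}$. ∎

## 5. Proof of Theorem 2

### 5.1. The implications $1\Rightarrow3$, $2\Rightarrow3$ and $3\Leftrightarrow4$

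**$1\Rightarrow3$.** Let $\varphi\in W$ and $f=\varphi-P\varphi$. Then $R_0f=0$ and
$$\|f\|^4=(f,\varphi)^2\le(f,R_\varepsilon f)\,\mathcal E_\varepsilon(\varphi).$$
Hence
$$\|\varphi-P\varphi\|^2\le\|R_\varepsilon-R_0\|\,\mathcal E_\varepsilon(\varphi).\tag{5.1}$$
Now $\varepsilon\mathcal E_\varepsilon(\varphi)\to\|B\varphi\|^2$. So (P) holds with $C_P^2=\liminf\varepsilon^{-1}\|R_\varepsilon-R_0\|$ whenever this number is finite. It cannot be zero, because $P\neq I$. This also proves the last assertion of the theorem.

**$2\Rightarrow3$.** For $\varphi\in W$ we have
$$(S_\varepsilon(t)\varphi,\varphi)\ge\|\varphi\|^2-t\,a_\varepsilon(\varphi,\varphi),\qquad(S_0(t)\varphi,\varphi)\le\|P\varphi\|^2.$$
Take $t=2C\varepsilon$ and let $\varepsilon\to0$. This gives $\|\varphi-P\varphi\|^2\le2C\|B\varphi\|^2+\frac12\|\varphi\|^2$. The inequality extends to $\operatorname{dom}B$. Applying it to $\varphi-P\varphi$ gives (P).

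**$3\Rightarrow4$.** Suppose $s\mapsto Y_s(y)$ is injective on $[0,l]$. For a small transversal disc $\Sigma$ at $y$, the flow embeds $\Sigma\times[0,l]$ in $M$. In these coordinates $(z,s)$ the volume density does not depend on $s$.

Take $\varphi=\chi(z)\sin(2\pi s/l)$ with $0\ne\chi\in C_c^\infty(\Sigma)$, extended by zero. Its primitive in $s$ vanishes at both ends, so $\varphi$ lies in the range of $B$ and $P\varphi=0$. Then (P) gives $l\le2\pi C_P$, which proves 4.

**$4\Rightarrow3$.** For compactly supported Lipschitz $\varphi$ we have $|\varphi-P\varphi|\le\int_0^{T_*}|B\varphi|\circ Y_s\,ds$ a.e. So (P) holds with $C_P=T_*$.

### 5.2. A circle action with uniform bounds

For nonvanishing fields, reparametrizing a flow with bounded periods into a circle action is classical; see [11]. We need bounds on two derivatives that remain valid at the zeros of $b$.

**Lemma 4.** *Assume 4, and let $\Omega=\{b\ne0\}$. There is an invariant $C^2$ function $\tau:\Omega\to(0,T_*]$ with $Y_{\tau(y)}(y)=y$. The field $c=\tau b$, extended by zero, is $C^1$ and divergence free, and $\partial c$ is bounded and Lipschitz. Its flow $\Phi_\theta$ is $1$-periodic.*

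*Proof.* **Step 1: construction of $\tau$.** Let $y\in\Omega$ have minimal period $T_y$. Let $\rho$ be the germ of the first return map on a small transversal at $y$. A nearby point closes up within time $T_*$, hence after at most $N=\lfloor T_*/T_y\rfloor+1$ returns. So $\rho^{N!}$ is the identity.

Let $n$ be the order of the germ $\rho$. In coordinates centred at $y$, Bochner's averaging map $n^{-1}\sum_{j=0}^{n-1}\partial\rho(y)^{-j}\rho^j$ conjugates $\rho$ to $\partial\rho(y)$. The points of exact $\rho$-period $n$ therefore correspond to the complement of finitely many proper subspaces.

On a small flow box at $y$, let $\tau$ be the sum of $n$ successive return times, extended to be constant along the flow. It is $C^2$, satisfies $Y_{\tau(z)}(z)=z$, and equals the minimal period on an open dense set. By continuity these local functions agree on overlaps and are at most $T_*$.

**Step 2: bounds on $\Omega$.** By Gronwall's lemma, $\partial Y_s$, its inverse, $\partial_s\partial Y_s$ and $\partial^2Y_s$ are bounded for $|s|\le T_*$. Differentiating $Y_{\tau(y)}(y)=y$ gives
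$$b\otimes\nabla\tau=I-(\partial Y_s)(y)\big|_{s=\tau(y)}.\tag{5.2}$$
Hence $|b||\nabla\tau|\le C$.

We claim that $|\nabla\tau|\le C$. Since $\nabla\tau(y)=\partial Y_s^T\nabla\tau(Y_sy)$, it suffices to prove this at one point of each orbit. A noncontractible orbit has length at least $2\pi$. So $|b|\ge2\pi/T_*$ somewhere on it, and the claim follows.

A contractible orbit lifts to a closed curve in $\mathbb R^m$, so $\oint b\,ds=0$. Its unit tangent $e=b/|b|$ cannot stay in an open hemisphere. Therefore $|\dot e|\ge\pi/(2T_*)$ at some point, where the dot denotes $d/ds$ along the orbit. Differentiate (5.2) along the orbit, on which $\tau$ is constant:
$$\Big|\dot b\otimes\nabla\tau+b\otimes\frac{d}{ds}\nabla\tau\Big|\le C|b|.$$
Multiply on the left by the orthogonal projection onto $b^\perp$. This gives $|b||\dot e||\nabla\tau|\le C|b|$, which proves the claim.

Differentiating (5.2) in $y$ now gives $|b||\partial^2\tau|\le C$. Thus $\partial c$ and $\partial^2c$ are bounded on $\Omega$.

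**Step 3: the zeros are removable.** Let $y_0$ be a boundary point of $Z=\{b=0\}$, and let $J=\partial b(y_0)$. Take $y_n\in\Omega$ with $y_n\to y_0$, with minimal periods $T_n$ and unit tangents $e_n$. Their orbits shrink to $y_0$, so they are contractible for large $n$. Since $b(Y_sy_n)=\partial Y_s(y_n)b(y_n)$, we have
$$\int_0^1\partial Y_{\theta T_n}(y_n)\,e_n\,d\theta=0.$$
Passing to a subsequence gives $\int_0^1\exp(\theta TJ)\,e\,d\theta=0$ for some $T\in[0,T_*]$ and some unit vector $e$. So $TJ$ has an eigenvalue in $2\pi i\mathbb Z\setminus\{0\}$. As $J$ is real, its rank is at least two. Near $y_0$, the set $Z$ is therefore contained in a $C^2$ submanifold of codimension two.

It follows that the interior of $Z$ is closed, hence empty. So $Z$ is covered by countably many such submanifolds. Lifting to $\mathbb R^m$, each point of $\Omega$ is joined to almost every other point by a segment in $\Omega$. Thus $c$ and $\partial c$ are globally Lipschitz on $\Omega$, and they extend to $M$.

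Finally, on $\Omega$ we have $\operatorname{div}c=b\cdot\nabla\tau=0$ and $\Phi_\theta(y)=Y_{\theta\tau(y)}(y)$. ∎

### 5.3. The implications $4\Rightarrow1$ and $4\Rightarrow2$

Averaging over one period gives $P\varphi=\int_0^1\varphi\circ\Phi_\theta\,d\theta$. So (G) holds with $K=\sup|\partial\Phi_\theta|$, and $P_0=P$. Define
$$\tilde A=\int_0^1(\partial\Phi_\theta)^{-1}(A\circ\Phi_\theta)(\partial\Phi_\theta)^{-T}\,d\theta.\tag{5.3}$$
By Lemma 4 this field is bounded, Lipschitz and uniformly elliptic. Since $\Phi_\theta$ preserves volume,
$$\tilde a(\varphi,\psi)=\int_0^1a(\varphi\circ\Phi_{-\theta},\psi\circ\Phi_{-\theta})\,d\theta.$$
This gives (4.6), and hence (4.7).

Let $v=R_0(\mu)f=(\mu+\tilde L)^{-1}Pf$. Then
$$\mu\|v\|\le\|f\|,\qquad\|\tilde Lv\|\le\|f\|,\qquad\|\nabla v\|\le C\mu^{-1/2}\|f\|.$$
The standard difference quotient estimate for Lipschitz coefficients gives $\|\partial^2v\|\le C(\|\tilde Lv\|+\|\nabla v\|)$. Therefore $\ell_f(\varphi)=(r,\varphi)$, where
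$$r=f-\mu v+\operatorname{div}(A\nabla v),\qquad\|r\|\le C(1+\mu^{-1/2})\|f\|.$$
Since $\ell_f$ vanishes on $V$, which is dense in $\ker B$, we have $Pr=0$. Thus
$$|\ell_f(\varphi)|\le C(1+\mu^{-1/2})\|f\|\,\|\varphi-P\varphi\|.\tag{5.4}$$

By (P) and (3.1), $\|R_\varepsilon(\mu)-R_0(\mu)\|\le C\varepsilon(1+1/\mu)$ for all $\mu>0$. Taking $\mu=1$ proves 1. Taking $\mu=1/t$ in (3.2) gives
$$\|S_\varepsilon(t)-S_0(t)\|\le C\mu\|R_\varepsilon(\mu)-R_0(\mu)\|\le C\varepsilon(1+1/t),$$
which is 2. ∎

## 6. Proof of Theorem 3

Here $\mu=1$ and $W=H^1$. We first show that $\ell_f$ is, up to a small error, a combination of one fixed functional per saddle. We then compute the dual norm of such combinations.

### 6.1. The limit problem

Remove the extrema and the figure eights from $\mathbb T^2$. What remains is a finite union of annuli. Each is fibered by closed orbits indexed by $h=H$, and its area element is $ds\,dh$. Put
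$$T(h)=\oint ds,\qquad\alpha(h)=\oint A\nabla H\cdot\nabla H\,ds.$$
For a Lipschitz field $Z$, the divergence theorem gives
$$\frac d{dh}\oint Z\cdot\nabla H\,ds=\oint\operatorname{div}Z\,ds.\tag{6.1}$$
In particular $|\alpha'|\le CT$. Near an extremum of value $h_*$ we have $T\asymp1$ and $\alpha\asymp|h-h_*|$.

When working near a saddle $p$ we normalize $H(p)=0$. Replacing $H$ by $-H$ changes neither (1.1) nor $j_p^2$, so we may assume that family $0$ lies in $\{H>0\}$. Families $1$ and $2$ then lie in $\{H<0\}$. In Morse coordinates,
$$H=x_1x_2,\qquad dy=\beta^{-1}dx_1dx_2,\qquad B=\pm\beta\,(x_1\partial_1-x_2\partial_2),$$
where $\beta$ is smooth and positive, and $\beta(0)=\nu_p$. Each of the two quadrants $\{x_1x_2>0\}$ has one side on $\gamma_1$ and the other on $\gamma_2$. In these quadrants put $\vartheta=\log(x_1/x_2)$. Then
$$dx_1dx_2=\tfrac12dh\,d\vartheta,\qquad|B\vartheta|=2\beta,\qquad|x|^2=2h\cosh\vartheta,\qquad|\nabla\vartheta|^2\asymp h^{-1}\cosh\vartheta.\tag{6.2}$$

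An orbit of family $0$ passes the saddle twice. Each time, $\vartheta$ crosses an interval of length $2\log(1/h)+O(1)$. Therefore
$$T(h)=(2/\nu_p+o(1))\log(1/h)\quad\text{on family }0.\tag{6.3}$$
Likewise $T\asymp\log(1/|h|)$ on families $1$ and $2$. On families $1,2,0$ the function $\alpha(h)$ tends to $\alpha_1$, $\alpha_2$, $\alpha_1+\alpha_2$ respectively.

An element of $V$ has the form $F(H)$ on each annulus, with energy $\int\alpha F'^2dh$. It has limits at the saddle ends, and the three limits at a saddle agree because the traces do. Conversely, Lipschitz profiles that agree at the saddles define an element of $V$.

Let $v=R_0f=F(H)$ and $J=\alpha F'$. Testing with Lipschitz profiles gives
$$J'=-T\,(Pf-F),\qquad J=0\ \text{at extrema},\qquad J_0=J_1+J_2\ \text{at saddles}.\tag{6.4}$$
These are the graph equation and gluing conditions familiar from Freidlin–Wentzell averaging [7].

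By (6.4), $\int|J'|\,dh\le C\|f\|$. Also $\int J^2\alpha^{-1}dh\le\|f\|^2$. So $J$ is continuous up to the ends and $|J|\le C\|f\|$. Hence $j_p$ is well defined and bounded.

Away from the extrema, $|F'|\le C\|f\|$. Near an extremum,
$$|F'(h)|\le\frac{C}{|h-h_*|}\Big|\int_{h_*}^h|Pf-F|\,dh'\Big|.$$
Hardy's inequality therefore gives
$$\|F'(H)\|_{L^2(\mathbb T^2)}\le C\|f\|.\tag{6.5}$$

### 6.2. The residual

For smooth $\varphi$ define the weighted mean
$$\bar\varphi(h)=\alpha(h)^{-1}\oint\varphi\,A\nabla H\cdot\nabla H\,ds.$$
By (6.1), the $W^{1,1}(dh)$ norm of $\alpha\bar\varphi$ is at most $C\|\varphi\|_{H^1}$. So
$$|\bar\varphi|\le C\|\varphi\|_{H^1}\quad\text{near the saddle ends}.\tag{6.6}$$
The three limits at a saddle satisfy $(\alpha_1+\alpha_2)\bar\varphi_0=\alpha_1\bar\varphi_1+\alpha_2\bar\varphi_2$. Put
$$\Delta_p(\varphi)=\bar\varphi_1-\bar\varphi_2.$$
This is the difference between the weighted means of $\varphi$ on the two loops. It extends continuously to $H^1$.

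**Lemma 5.** *For $\varphi\in H^1$,*
$$\Big|\ell_f(\varphi)+\sum_p\alpha_pj_p(f)\Delta_p(\varphi)\Big|\le C\sqrt\varepsilon\,\log(1/\varepsilon)\,\|f\|\,\mathcal E_\varepsilon(\varphi)^{1/2}.$$

*Proof.* We may assume that $\varphi$ is smooth. Applying (6.1) to $\varphi A\nabla H$ and to $A\nabla H$ gives
$$\oint A\nabla H\cdot\nabla\varphi\,ds=\alpha\bar\varphi'-\oint(\varphi-\bar\varphi)\operatorname{div}(A\nabla H)\,ds.$$
Multiply by $F'$, integrate in $h$, and sum over the annuli. The left side becomes $a(v,\varphi)$. Integrate $J\bar\varphi'$ by parts using (6.4). The extrema contribute nothing, and a saddle contributes
$$J_1\bar\varphi_1+J_2\bar\varphi_2-(J_1+J_2)\bar\varphi_0=\alpha_pj_p(f)\Delta_p(\varphi).$$
Hence
$$\ell_f(\varphi)+\sum_p\alpha_pj_p(f)\Delta_p(\varphi)=\int\big[f-v+F'(H)\operatorname{div}(A\nabla H)\big](\varphi-\bar\varphi)\,dy.$$
By (6.5), the bracket has $L^2$ norm at most $C\|f\|$.

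It remains to bound $\|\varphi-\bar\varphi\|$. On each orbit,
$$\oint|\varphi-\bar\varphi|^2ds\le T^2\oint|B\varphi|^2ds.$$
If the level $h$ is at distance at least $\varepsilon^2$ from the saddle ends of its annulus, then $T\le C\log(1/\varepsilon)$. These orbits contribute at most $C\varepsilon\log^2(1/\varepsilon)\,\mathcal E_\varepsilon(\varphi)$ to $\|\varphi-\bar\varphi\|^2$.

The remaining orbits fill an area $O(\varepsilon^2\log(1/\varepsilon))$. By (6.6) and the embedding $H^1\subset L^4$, they contribute at most $C\varepsilon\log^{1/2}(1/\varepsilon)\|\varphi\|_{H^1}^2$. ∎

### 6.3. The boundary layer

**Lemma 6.** *Uniformly in the real numbers $c_p$,*
$$\sup_{\varphi\ne0}\frac{\big(\sum_pc_p\Delta_p(\varphi)\big)^2}{\mathcal E_\varepsilon(\varphi)}=(1+o(1))\,\delta_\varepsilon\sum_p\frac{c_p^2}{2\sqrt{\nu_p\alpha_p}}.$$

*Proof.* Fix a small $h_0>0$, and let $U_p$ be the component of $\{|H-H(p)|<h_0\}$ containing $p$. These sets are disjoint. We first work in one of them. Put
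$$\eta=\tfrac12\sqrt{\alpha_p/\nu_p}\;\delta_\varepsilon.$$
Then $\log(1/\eta)\sim\frac12\log(1/\varepsilon)$, and
$$\frac\eta{\alpha_p}=\frac{\delta_\varepsilon}{2\sqrt{\nu_p\alpha_p}}=\frac{\varepsilon\log(1/\varepsilon)}{4\nu_p\eta}.\tag{6.7}$$
Fix $\psi\in C_c^1([0,\infty))$ with $\psi(0)=1$, and let $I(\psi)=\int_0^\infty(\psi^2+\psi'^2)$. Truncating $e^{-x}$ shows that $I(\psi)$ can be taken arbitrarily close to $1$.

For $\Theta\ge1$, the two sectors $\{x_1x_2>0,\ |\vartheta|<\Theta\}$, together with $p$, cut a thin neighbourhood of the figure eight into two parts, one along each loop. Let $\zeta_\Theta$ equal $1/\alpha_1$ on the part along $\gamma_1$, equal $-1/\alpha_2$ on the part along $\gamma_2$, and interpolate affinely in $\vartheta$ in the sectors. By (6.2), this defines a locally Lipschitz function on $(U_p\cap\{H<h_1\})\setminus\{p\}$ whenever $h_1e^\Theta$ is small.

**Upper bound.** Take $Z=\zeta_1A\nabla H$. Its derivative is bounded, because $|\nabla\zeta_1|\le C/|x|$ and $|\nabla H|\le C|x|$. For smooth $\varphi$ define, on family $0$,
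$$N(h)=\oint\varphi\,Z\cdot\nabla H\,ds.$$
Then $N(0+)=\Delta_p(\varphi)$, so
$$\Delta_p(\varphi)=-\int_0^\infty N'(h)\psi(h/\eta)\,dh-\eta^{-1}\int_0^\infty N(h)\psi'(h/\eta)\,dh.\tag{6.8}$$

By (6.1), $N'=\oint(Z\cdot\nabla\varphi+\varphi\operatorname{div}Z)\,ds$. As $h\to0$,
$$\oint\zeta_1^2A\nabla H\cdot\nabla H\,ds\to\frac1{\alpha_1}+\frac1{\alpha_2}=\frac1{\alpha_p}.$$
The layer where $\psi(H/\eta)\neq0$ has area $O(\eta\log(1/\eta))$. By Cauchy–Schwarz and the embedding $H^1\subset L^4$, the first term of (6.8) is bounded by
$$\Big((1+o(1))\frac\eta{\alpha_p}\int\psi^2\Big)^{1/2}\Big(\int_{U_p}A\nabla\varphi\cdot\nabla\varphi\Big)^{1/2}+C\big(\eta\log(1/\eta)\big)^{3/4}\|\varphi\|_{H^1}.$$

For the second term, consider the signed measure $Z\cdot\nabla H\,ds$ on the orbit of level $h$. Its total variation tends to $2$ as $h\to0$. Its total mass is $O(h\log(1/h))$, by (6.1) and $\Delta_p(1)=0$. Subtract from $\varphi$ the midpoint of its range on the orbit, and bound that midpoint by $|\bar\varphi|+\operatorname{osc}\varphi$. With (6.6), this gives
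$$|N(h)|\le(1+o(1))\operatorname{osc}\varphi+Ch\log(1/h)\|\varphi\|_{H^1}.$$
On a closed orbit,
$$\operatorname{osc}\varphi\le\tfrac12\oint|B\varphi|\,ds\le\tfrac12\,T^{1/2}\Big(\oint|B\varphi|^2ds\Big)^{1/2}.$$
By (6.3) and (6.7),
$$\frac1{4\lambda\eta^2}\int T(h)\psi'(h/\eta)^2dh=(1+o(1))\frac\eta{\alpha_p}\int\psi'^2.$$
So the second term of (6.8) is bounded by
$$\Big((1+o(1))\frac\eta{\alpha_p}\int\psi'^2\Big)^{1/2}\Big(\lambda\int_{U_p}|B\varphi|^2\Big)^{1/2}+C\eta\log(1/\eta)\|\varphi\|_{H^1}.$$

Adding the two bounds gives, uniformly in $\varphi$,
$$|\Delta_p(\varphi)|\le\Big((1+o(1))I(\psi)\frac\eta{\alpha_p}\Big)^{1/2}\Big(\int_{U_p}A\nabla\varphi\cdot\nabla\varphi+\lambda|B\varphi|^2\Big)^{1/2}+o(\delta_\varepsilon^{1/2})\|\varphi\|_{H^1}.$$
Multiply by $|c_p|$, sum over the disjoint sets $U_p$, and apply Cauchy–Schwarz. Letting $\varepsilon\to0$ and then $I(\psi)\to1$ proves the upper bound.

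**Lower bound.** Fix $\kappa\in(0,1)$ and take $\Theta=(1-\kappa)\log(1/\eta)$. Let $\Psi(h)=\psi(h/\eta)$ for $h\ge0$. For $h\le0$, let $\Psi$ be a fixed Lipschitz cutoff with $\Psi(0)=1$ that vanishes for $h\le-h_0/2$. Let $\chi$ be a cutoff that vanishes for $|x|\le\varepsilon$, equals $1$ outside $\{|x|\le2\varepsilon\}$, and satisfies $|\nabla\chi|\le C/\varepsilon$. Put
$$\varphi_p=\alpha_p\,\zeta_\Theta\,\Psi(H)\,\chi.$$
The sectors meet the support of $\Psi(H)$ only where $|x|\le C\eta^{\kappa/2}$. So, for small $\varepsilon$, $\varphi_p$ is a well-defined Lipschitz function supported in $U_p$. It is uniformly bounded, and $\Delta_p(\varphi_p)=1+o(1)$.

We estimate separately the squared norms of the terms produced by the product rule.

- The gradient of $\Psi(H)$ contributes $(1+o(1))\frac{\alpha_p}\eta\int\psi'^2+O(1)$. Indeed, $\oint\zeta_\Theta^2\chi^2A\nabla H\cdot\nabla H\,ds\to1/\alpha_p$ uniformly for $0<h\le C\eta$.
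- The gradient of $\chi$ contributes $O(1)$. Since $|B\chi|\le C$, the term containing $B\chi$ contributes $O(\lambda\varepsilon^2)$.
- Within the sectors, the support of $\chi$ lies in $\{h\ge\varepsilon^2e^{-\Theta}/2\}$. By (6.2), the gradient of $\zeta_\Theta$ contributes at most $Ce^\Theta\log(1/\varepsilon)=o(1/\eta)$.
- In each sector $\alpha_p|B\zeta_\Theta|=\beta/\Theta$. By (6.2) and (6.7), this term contributes at most
$$2\lambda\int_0^\infty\!\!\int_{-\Theta}^{\Theta}\frac{\beta^2}{\Theta^2}\,\psi(h/\eta)^2\,\frac{d\vartheta\,dh}{2\beta}=(1+o(1))\frac{2\lambda\nu_p\eta}\Theta\int\psi^2=\frac{1+o(1)}{1-\kappa}\,\frac{\alpha_p}\eta\int\psi^2.$$

Since $B\Psi(H)=0$ and $\|\varphi_p\|=O(1)$, the triangle inequality gives
$$\mathcal E_\varepsilon(\varphi_p)\le(1+o(1))\frac{I(\psi)}{1-\kappa}\,\frac{\alpha_p}\eta.$$
Now test with $\varphi=\sum_pc_p\Delta_p(\varphi_p)\,\varphi_p/\mathcal E_\varepsilon(\varphi_p)$. The supports are disjoint, so the quotient equals $\sum_pc_p^2\Delta_p(\varphi_p)^2/\mathcal E_\varepsilon(\varphi_p)$. Let $\varepsilon\to0$, and then $\kappa\to0$ and $I(\psi)\to1$. ∎

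### 6.4. Conclusion

**The resolvent.** Insert Lemmas 5 and 6 into (3.1), with $c_p=-\alpha_pj_p(f)$. Since $\varepsilon\log^2(1/\varepsilon)=o(\delta_\varepsilon)$,
$$\delta_\varepsilon^{-1}(f,(R_\varepsilon-R_0)f)\to(Qf,f)\quad\text{uniformly for }\|f\|\le1.$$
The operators are self-adjoint, so this is convergence in norm.

**The rank.** Fix $p$. Choose smooth profiles on its three families, supported in $U_p$ and vanishing at the saddle level, with end slopes
$$F_1'=1,\qquad F_2'=0,\qquad F_0'=\alpha_1/(\alpha_1+\alpha_2).$$
They define an element $v\in V$ satisfying the gluing conditions in (6.4). The function $f=v-(\alpha F')'/T$ is bounded, since $|\alpha'|\le CT$. Integration by parts shows that $R_0f=v$. Hence $j_p(f)=1$, and $j_q(f)=0$ for $q\ne p$. The functionals $j_p$ are therefore linearly independent.

**The semigroup.** By (3.2) and Fréchet differentiability,
$$\delta_\varepsilon^{-1}(S_\varepsilon(t)-S_0(t))\to Q_t:=dg_t(R_0)[Q]$$
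in norm. The operator $R_0$ is compact, and each $j_p$ vanishes on $\ker R_0$. So $R_0$ has an eigenfunction $\varphi\in V$, with eigenvalue $x>0$, such that $(Q\varphi,\varphi)>0$. Since $g_t'(x)>0$, (3.3) gives $(Q_t\varphi,\varphi)>0$. Smooth invariant functions compactly supported in the annuli are dense in $\ker B$, so the same inequality holds for one of them.

**Failure of (G).** Take a smooth $\varphi\ge0$ that vanishes near $p$ and is positive somewhere on $\gamma_1$. On family $1$,
$$P\varphi=T(h)^{-1}\oint\varphi\,ds\asymp\frac1{\log(1/|h|)}.$$
If $P\varphi$ were in $H^1$, this profile would lie in $H^1(dh)$ near $0$, and would be Hölder continuous there. It is not. ∎

## 7. A sheared field with rate $\sqrt\varepsilon$

The criteria of Theorems 1 and 2 are different, as the following example shows.

**Proposition 7.** *On $\mathbb T^3$, with coordinates $(\theta_1,\theta_2,x)$, let $b=(\cos x,\sin x,0)$, and let $A$ be Lipschitz. Then* (M) *and* (P) *fail,* (G) *holds, and $\|R_\varepsilon-R_0\|\asymp\sqrt\varepsilon$.*

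*Proof.* The norm $|\partial Y_s|$ grows linearly at every point, so (M) fails. For $n\in\mathbb Z^2\setminus\{0\}$, we can write $n\cdot(\cos x,\sin x)=|n|\cos(x-x_n)$, which is nonzero a.e. So $P$ is the average in $\theta$, and (G) holds with $K=1$.

The derivation of (5.4) applies with the translations in $\theta$ in place of $\Phi$, and with $\tilde A=PA$. By (3.1), (5.1) and (5.4),
$$\|R_\varepsilon-R_0\|\asymp\sup_{\varphi\neq0}\frac{\|\varphi-P\varphi\|^2}{\mathcal E_\varepsilon(\varphi)}.$$

For $g\in H^1(\mathbb T)$ and $\lambda\ge1$, let $E=\int(|g'|^2+\lambda\cos^2x\,|g|^2)$. Integration by parts gives
$$\sqrt\lambda\int(1-2\cos^2x)|g|^2=\sqrt\lambda\int\sin x\cos x\,(|g|^2)'\le E.$$
Hence $\sqrt\lambda\int|g|^2\le3E$. Applying this to each nonzero Fourier mode in $\theta$ bounds the supremum by $C\sqrt\varepsilon$.

The function $\cos\theta_1\,\chi(\varepsilon^{-1/4}(x-\pi/2))$, with $0\neq\chi\in C_c^\infty(-1,1)$, gives the matching lower bound. By Theorem 2, (P) fails. ∎

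Condition (G) is modelled on the strong gradient bounds of Bakry–Émery theory [8], with the projection $P$ in place of a Markov semigroup. The carré du champ identities in Section 4.3 come from the same theory.

## References

1. T. Blanc, M. Bostan, *Multi-scale analysis for highly anisotropic parabolic problems*, Discrete Contin. Dyn. Syst. Ser. B 25 (2020).
2. M. Bostan, *Strongly anisotropic diffusion problems; asymptotic analysis*, J. Differential Equations 256 (2014), 1043–1092; arXiv:1210.6330.
3. A. Ben Amor, J. F. Brasche, *Sharp estimates for large coupling convergence with applications to Dirichlet operators*, J. Funct. Anal. 254 (2008).
4. P. Degond, F. Deluzet, A. Lozinski, J. Narski, C. Negulescu, *Duality-based asymptotic-preserving method for highly anisotropic diffusion equations*, arXiv:1008.3405.
5. T. D. Drivas, D. Ginsberg, H. Grayer II, *On the distribution of heat in fibered magnetic fields*, arXiv:2210.09968.
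6. R. Fitzpatrick, *Helical temperature perturbations associated with tearing modes in tokamak plasmas*, Phys. Plasmas 2 (1995), 825.
7. M. I. Freidlin, A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012, Chapter 8.
8. D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
9. T. Kato, *Perturbation Theory for Linear Operators*, Springer, Chapter VIII.
10. B. Simon, *A canonical decomposition for quadratic forms with applications to monotone convergence theorems*, J. Funct. Anal. 28 (1978), 377–385.
11. A. W. Wadsley, *Geodesic foliations by circles*, J. Differential Geom. 10 (1975), 541–549.
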